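\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{problem}{Robust Polynomial Regression Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{Outlier Robust Polynomial Regression\\ under Arbitrary Distributions}
\author{Claude}
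\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In robust polynomial regression, an unknown $n$-variate polynomial $p$ of degree $d$ is observed at random points. Each label is within $\sigma$ of the truth, except that with probability $\rho<1/2$ it is an arbitrary outlier. The known efficient algorithms with pointwise error $O(\sigma)$ are built around the Chebyshev and uniform distributions on a cube. We remove the assumption on the distribution.

For every distribution on $\R^n$, we find a polynomial that is within $(2+\eps)\sigma$ of $p$ outside a set of probability $\gamma$. For constant $n$, the algorithm runs in polynomial time and uses $\widetilde O(d^n/\gamma)$ samples, which is optimal up to logarithmic factors. For large $n$, error $C\sigma$ with $C\ge3$ takes time $n^{O(d\lceil\log(1/\gamma)/\log C\rceil)}$, and we prove a statistical query lower bound that matches this exponent up to a constant factor.

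We also give a single efficient algorithm that achieves $\ell_\infty$ error $(2+\eps)\sigma$ on any compact domain, from any unknown distribution. Its sample complexity is within a logarithmic factor of that of the best algorithm for the same distribution, even one that faces no outliers and has unlimited time, at a degree larger by a constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fitting a polynomial to data containing gross errors is the real-valued counterpart of decoding Reed--Solomon and Reed--Muller codes. Over the reals, even the correct values carry some noise, and this defeats algebraic decoders. Arora and Khot \cite{AK03} proposed a model with both kinds of error. To state it, let $\cP_d$ be the space of real polynomials in $n$ variables of total degree at most $d\ge1$, and let $D(d)=\dim\cP_d$.\footnote{All our upper bounds and their proofs also apply, unchanged, when $\cP_d$ denotes degree at most $d$ in each variable.}

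\begin{problem}
Let $p\in\cP_d$ be unknown, $\sigma>0$ and $\rho<1/2$. Points $x_1,\dots,x_M$ are drawn independently from a distribution $\chi$ on $\R^n$. Given the points, each index joins the \emph{outlier set} $O$ independently, with probability at most $\rho$. An adversary who sees all of this picks labels $y_i$, subject only to $|y_i-p(x_i)|\le\sigma$ for $i\notin O$. From the pairs $(x_i,y_i)$ we must compute $\hat p\in\cP_d$ meeting one of two goals.
\begin{itemize}
\item \emph{$(C,\gamma)$-recovery:} $\Pr_{x\sim\chi}[\,|\hat p(x)-p(x)|>C\sigma\,]\le\gamma$.
\item \emph{Uniform $C$-recovery} on a compact set $K$ that supports $\chi$: $\max_{x\in K}|\hat p(x)-p(x)|\le C\sigma$.
\end{itemize}
\end{problem}

Kane, Karmalkar and Price \cite{KKP17} achieved uniform $(2+\eps)$-recovery on $[-1,1]$ for all $\rho<1/2$. Arora, Bhattacharyya, Boban, Guruswami and Kelman \cite{ABBGK24} extended this to $[-1,1]^n$. For constant $n$ they use $O(d^n\log d)$ samples from the Chebyshev distribution, or $\widetilde O(d^{2n})$ from the uniform one. Both algorithms cut the cube into explicit cells on which polynomials are nearly constant, and take a median in each cell. They rely on the geometry of the cube, and they need every cell to be well populated. Moreover, \cite{ABBGK24} show that uniform recovery can need $e^{\Omega(n)}$ samples already for $d=1$.

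In applications we rarely choose $\chi$. The data may lie on a curved surface, cluster at many scales, or have heavy tails. For such data, $(C,\gamma)$-recovery is the natural distribution-free goal, and the cost of uniform recovery must depend on $\chi$. We treat both goals for arbitrary $\chi$.

\subsection{Main results}

Throughout, $\theta=(1-2\rho)/4$, and $c$ denotes a sufficiently large absolute constant. Our algorithms know neither $\chi$ nor $\sigma$. They are given a precision parameter $N$ such that $\sigma\ge2^{-N}$ and the coefficients of $p$ are at most $2^N$ in absolute value. The error guarantees hold for real inputs, and the run-times refer to rational inputs of at most $N$ bits each. The sample complexities do not depend on $N$.

\begin{theorem}[Distribution-free recovery]\label{thm:main}
Let $\rho<1/2$, $C>2$ and $\gamma,\delta\in(0,1/2)$. Put
\[
k=\left\lceil\frac{\ln(8/(\theta\gamma))}{2\ln(C/2)}\right\rceil,\qquad \Delta=D(kd).
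\]
There is an algorithm that, for every distribution $\chi$ on $\R^n$, achieves $(C,\gamma)$-recovery with probability at least $1-\delta$ from any number
\[
M\ \ge\ \frac{c\,\Delta}{\theta^2\gamma}\log\frac{\Delta}{\gamma\delta}
\]
of samples. Its run-time is $\poly(M,N)$.
\end{theorem}

Since $\Delta\le\min\{(kd+1)^n,(n+1)^{kd}\}$, this covers both low and high dimension.

\begin{corollary}\label{cor:main}
Fix $\rho<1/2$ and $\eps>0$. Under every distribution, the following hold.
\begin{enumerate}
\item For constant $n$, $(2+\eps,\gamma)$-recovery is possible in polynomial time from
\[O\!\left(\frac{d^n}{\gamma}\log^n\!\Big(\frac1\gamma\Big)\log\frac{d}{\gamma\delta}\right)\text{ samples.}\]
\item For constant $d$ and $\gamma$, $(2+\eps,\gamma)$-recovery takes time and samples polynomial in $n$.
\item For constant $d$, $(2\gamma^{-\eps},\gamma)$-recovery takes time and samples polynomial in $n$ and $1/\gamma$.
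\end{enumerate}
\end{corollary}

Even without outliers, $\Omega(D(d)/\gamma)$ samples are necessary (Proposition~\ref{prop:samples}), so the first bound is optimal up to logarithmic factors. In high dimension, Theorem~\ref{thm:main} pays about $n^{kd}$ rather than $n^d$. Our next result is evidence that efficient algorithms must pay this price. It concerns statistical query (SQ) algorithms, which are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Computational lower bound]\label{thm:sq}
Let $0<\rho<1/2$, $C\ge1$ and $\gamma>0$. Suppose that
\[
\kappa=\left\lfloor\frac{\ln(\rho/(80\gamma))}{\ln(55C)}\right\rfloor\ge1
\qquad\text{and}\qquad n\ge(800\,dC^2\kappa/\rho)^6 .
\]
Any SQ algorithm that achieves $(C,\gamma)$-recovery for total degree $d$ with probability $2/3$, under all distributions on $\{\pm1\}^n$, makes more than $n^{d\kappa/8}$ queries or uses tolerance below $n^{-d\kappa/8}$. This holds even if its output may be an arbitrary function.
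\end{theorem}

For constant $\rho$ and $C\ge3$ we have $k=O(\kappa)$, so Theorem~\ref{thm:main} runs in time $n^{O(d\kappa)}\poly(N)$ in this regime. The upper bound and the SQ lower bound therefore both have the form
\[
n^{\Theta(d\,\log(1/\gamma)/\log C)}.
\]
The obstacle is computational: with unlimited time, $\widetilde O(D(d)/\gamma)$ samples suffice (Remark~\ref{rem:info}).

We turn to uniform recovery. Let $M^*(\chi,K,d,C)$ be the least number of samples from which \emph{some} algorithm achieves uniform $C$-recovery for all $p\in\cP_d$ with probability $2/3$, when \emph{there are no outliers}. This benchmark algorithm may know $\chi$, $K$ and $\sigma$, may take unlimited time, and may output any function.

\begin{theorem}[Uniform recovery from any distribution]\label{thm:uniform}
Let $\rho<1/2$ and $\eps,\delta\in(0,1/2]$. There is an algorithm with run-time $\poly(M,D(2d),N)$ that has the following property for every compact $K\subset\R^n$, every distribution $\chi$ on $K$, and every $C\ge1$. Put
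\[
d'=2d\left\lceil\frac{40\ln(2C)}{\eps\sqrt\theta}\right\rceil,\qquad M^*=M^*(\chi,K,d',C).
\]
Given $M\ge c\,\theta^{-2}M^*\log(M^*/(\theta\delta))$ samples, the algorithm achieves uniform $(2+\eps)$-recovery with probability at least $1-\delta$. It is not told $K$, $C$ or $M^*$.
\end{theorem}

For constant $\rho,\eps,\delta$, the sample complexity of robust uniform recovery thus lies between $M^*(\chi,K,d,3)$ and $\widetilde O(M^*(\chi,K,O(d),3))$, with no hidden dependence on $n$, $K$ or $\chi$. If doubling the degree changes $M^*$ by at most a constant factor, our algorithm is optimal for that particular distribution up to one logarithm. On the cube, substituting the outlier-free case of the bounds of \cite{ABBGK24} gives back their robust bounds with one extra logarithm.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & Distribution & Guarantee & Samples\\
\hline
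\cite{KKP17,ABBGK24} & Chebyshev, on a cube & $O(\sigma)$ everywhere & $O(d^n\log d)$\\
\cite{KKP17,ABBGK24} & uniform, on a cube & $O(\sigma)$ everywhere & $\widetilde O(d^{2n})$\\
Theorem~\ref{thm:main} & arbitrary & $(2+\eps)\sigma$ off mass $\gamma$ & $\widetilde\Theta(d^n/\gamma)$\\
Theorem~\ref{thm:uniform} & arbitrary, on compact $K$ & $(2+\eps)\sigma$ everywhere & $O(M^*\log M^*)$\\
\hline
\end{tabular}
\caption{Polynomial-time algorithms for constant $n$, $\eps$, $\delta$ and $\rho<1/2$.}
\end{table}

\begin{remark}
We do not know whether the logarithmic factors in Corollary~\ref{cor:main}, or the increase from $d$ to $d'$ in Theorem~\ref{thm:uniform}, can be avoided. Theorem~\ref{thm:sq} applies only to the SQ model, and we do not claim that our algorithms belong to that model.
\end{remark}

\subsection{Main technical contributions}

Theorem~\ref{thm:main} rests on a deterministic statement about robust regression in the $\ell_{2k}$ norm. Its only hypothesis is that no square of a low-degree polynomial is concentrated on the outliers.

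\begin{definition}\label{def:good}
Let $(x_i)_{i\in I}$ be finitely many points with weights $w_i\ge0$. A set $O\subseteq I$ is \emph{$\alpha$-light} for degree $d$ if
\[
\sum_{i\in O}w_if(x_i)^2\le\alpha\sum_{i\in I}w_if(x_i)^2\qquad\text{for all }f\in\cP_{d}.
\]
\end{definition}

\begin{theorem}[Robust $\ell_{2k}$ regression]\label{thm:sdp}
Given $(x_i,y_i,w_i)_{i\in I}$, an integer $k\ge1$ and $\alpha<1/2$, one can write down a semidefinite program of size $\poly(|I|,D(kd))$, each of whose feasible points specifies a polynomial $\hat p\in\cP_d$, with the following property. Let $p\in\cP_d$, let $O$ be $\alpha$-light for degree $kd$, and put $v=\sum_{i\notin O}w_i(y_i-p(x_i))^{2k}$. Then some feasible point has objective value $v$, and every feasible point of value at most $v+\zeta$, where $\zeta\ge0$, satisfies
\[
\sum_{i\in I}w_i\,(\hat p(x_i)-p(x_i))^{2k}\le\frac{4^k}{1-2\alpha}\,(v+\zeta).
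\]
\end{theorem}

The size of the program is important. A degree-$2k$ sum-of-squares relaxation in the coefficients of $p$ has size about $D(d)^k$. For $n=1$ and $k\approx\log(1/\gamma)$ this is quasi-polynomial, whereas $D(kd)=kd+1$.

Our second tool replaces the cells of \cite{KKP17,ABBGK24} by probability vectors computed from the sample. Write $\|h\|_X=\max_{x\in X}|h(x)|$. A set $Y\subseteq K$ is \emph{$C$-norming} for degree $d$ if $\|q\|_K\le C\|q\|_Y$ for all $q\in\cP_d$.

\begin{theorem}[Soft cells]\label{thm:cells}
Let $0<\eta\le1$. Suppose $X=(x_1,\dots,x_M)\in K^M$ has $L$ disjoint subsequences that are each $(1+\eta)$-norming for degree $2d$. For each $j\in[M]$, a linear program that depends only on $X,j,d,L,\eta$ yields a probability vector $\nu^j\in[0,2/L]^M$ such that
\[
\sum_i\nu^j_i\,(h(x_i)-h(x_j))^2\le2\eta\,\|h\|_X^2\qquad\text{for all }h\in\cP_d .
\]
\end{theorem}

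\subsection{Related Work}

After \cite{AK03}, Guruswami and Zuckerman \cite{GZ16} gave an efficient univariate algorithm for $\rho<1/\log d$, and \cite{KKP17} reached every $\rho<1/2$. Multivariate versions on the cube were studied by Daltrophe, Dolev and Lotker \cite{DDL18} and in \cite{ABBGK24}.

Two works on linear regression allow arbitrary covariates, and are the closest to Theorem~\ref{thm:main}. Diakonikolas, Park and Tzamos \cite{DPT21} handle random outliers when the inliers are exact, that is, $\sigma=0$. They rescale the points and apply $\ell_1$ regression. Chen, Koehler, Moitra and Yau \cite{CKMY21} allow noisy inliers and bound the mean squared error, with rates that depend on norm bounds for the covariates and the regressor. They introduced the constraint that the retained samples must spectrally approximate the empirical covariance, and reached breakdown point $1/2$ by a degree-four sum-of-squares relaxation. Our notion of lightness and our constraint (C3) below are higher-degree versions of their idea. A mean squared error of $O(\sigma^2)$ gives $(C,\gamma)$-recovery only for $C$ of order $\gamma^{-1/2}$. To our knowledge, no earlier efficient algorithm achieves a constant factor under arbitrary distributions, even for $n=1$.

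When covariates can be corrupted too, distributional assumptions are unavoidable; Klivans, Kothari and Meka \cite{KKM18} work under certifiable hypercontractivity. For Gaussian covariates and contaminated responses, Diakonikolas, Gao, Kane, Pensia and Xie \cite{DGKPX26} prove an SQ barrier for parameter estimation. Our lower bound concerns a different guarantee. It follows the moment-matching approach of \cite{DKS17,FPV18}, which was applied to Massart noise in \cite{DK22}.

\subsection{Technical Overview}

\paragraph{Identifiability.}
Suppose $p$ and $q$ are each within $\sigma$ of the labels outside an $\alpha$-light set, and let $h=p-q$. Apply lightness to $f=h^k$. At most a $2\alpha$ fraction of $\sum_iw_ih(x_i)^{2k}$ comes from the two exceptional sets, and elsewhere $|h|\le2\sigma$. So the $\ell_{2k}$ norm of $h$ is at most $2\sigma(1-2\alpha)^{-1/2k}$, and Markov's inequality gives $(C,\gamma)$-recovery. This argument costs nothing as $\alpha$ approaches $1/2$, apart from a factor that disappears under the $2k$-th root.

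\paragraph{A small relaxation.}
The argument involves $q$ only through the functions $1,q,\dots,q^k$, which all lie in $\cP_{kd}$. We therefore treat these powers as separate unknowns, as in power decoding of Reed--Solomon codes \cite{SSB10}, and keep only their second moments. At each sample, this leaves a moment sequence for the single real number $q(x_i)$. We split that sequence into an inlier part and an outlier part, and require the outlier parts to be light.

\paragraph{Making the outliers light.}
A random set is light if all leverage scores are small. Arbitrary data need not have this property. However, Cohen et al.\ \cite{CLMMPS15} showed that it can be enforced by reweighting few points. We use a finite version of their procedure, and charge the reweighted points to the budget $\gamma$.

\paragraph{Uniform recovery.}
If any algorithm succeeds without outliers, then the sample is norming with constant probability. A logarithmic number of batches then contains many norming sets, and Theorem~\ref{thm:cells} turns them into soft cells. On these we run the median iteration of \cite{KKP17}.

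\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:main} proves Theorems~\ref{thm:sdp} and~\ref{thm:main}, and Section~\ref{sec:uniform} proves Theorems~\ref{thm:cells} and~\ref{thm:uniform}. Both run-time bounds are verified in Section~\ref{sec:precision}. The lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
For $a\ge0$, let $\phi_a(x)\in\R^{D(ad)}$ list the monomials of $\cP_{ad}$ at $x$. In particular $\phi_0=1$. Products of $a$ elements of $\cP_d$ span $\cP_{ad}$.

Let $A_d\subset\mathbb Z^n$ be the set of exponent vectors of the monomials of $\cP_d$, viewed as points. Evaluation on $A_d$ is a bijection from $\cP_d$ to $\R^{A_d}$. Indeed, for $\beta\in A_d$ the polynomial $\prod_j\binom{x_j}{\beta_j}\in\cP_d$ equals $1$ at $\beta$, and vanishes at every point of $A_d$ that does not dominate $\beta$ coordinatewise. These polynomials therefore have a triangular evaluation matrix.

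\begin{lemma}[Matrix Chernoff bound \cite{Tro12}]\label{lem:chernoff}
Let $X_i$ be independent positive semidefinite $\Delta\times\Delta$ matrices with $\|X_i\|\le\tau$ and $\sum_i\E X_i\preceq\mu\,\mathrm{Id}$. For $0\le t\le1$,
\[
\Pr\Big[\Big\|\sum_iX_i\Big\|\ge(1+t)\mu\Big]\le\Delta\,e^{-t^2\mu/(3\tau)}.
\]
\end{lemma}

\begin{lemma}[Generalization]\label{lem:vc}
Fix $b>0$, and let $M\ge c\,(D(d)\log(1/\gamma)+\log(1/\delta))/\gamma$. With probability at least $1-\delta/2$, every $h\in\cP_d$ such that $|h(x_i)|>b$ for at most $\gamma M/2$ indices satisfies $\chi\{|h|>b\}\le\gamma$.
\end{lemma}

This is Vapnik's relative deviation bound \cite{AS93}. It applies because each set $\{|h|>b\}$ is a union of two sets from the class $\{\{g>0\}:g\in\cP_d\}$, whose VC dimension is $D(d)$.

\begin{lemma}[{\cite[Theorem 9.22]{OD14}}]\label{lem:hyper}
If $f:\{\pm1\}^m\to\R$ has degree at most $\kappa$, then $\|f\|_2\le e^\kappa\|f\|_1$ under the uniform distribution.
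\end{lemma}

An \emph{SQ algorithm} \cite{Kea98} with tolerance $t$ does not see samples. It adaptively submits functions $\psi(x,y)$ with values in $[-1,1]$. For each one it receives an arbitrary number within $t$ of the expectation of $\psi$ on a random labeled example.

\section{Main algorithmic result}\label{sec:main}

\subsection{The semidefinite program}\label{sec:sdp}

Let $t$ be a real variable, standing for the value of the unknown polynomial, and let
\[
\cR=\Big\{R(x,t)=\sum_{a=0}^kR_a(x)\,t^a\ :\ R_a\in\cP_{(k-a)d}\Big\}.
\]
If $R\in\cR$ and $q\in\cP_d$, then $R(x,q(x))\in\cP_{kd}$.

The program has two kinds of variables. The first is a symmetric block matrix $Z=(Z_{ab})_{0\le a,b\le k}$, where $Z_{ab}$ has size $D(ad)\times D(bd)$. The second is a pair of linear functionals $\sG_i,\sB_i$, for each $i\in I$, on the polynomials in $t$ of degree at most $2k$. Put $\sE_i=\sG_i+\sB_i$. The program is
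\[
\text{minimize}\quad\sum_{i\in I}w_i\,\sG_i\big[(t-y_i)^{2k}\big]
\]
subject to the following constraints.
\begin{itemize}
\item[(C1)] $\sG_i[u^2]\ge0$ and $\sB_i[u^2]\ge0$ for all $i\in I$ and all $u\in\R[t]$ of degree at most $k$.
\item[(C2)] $Z\succeq0$, $Z_{00}=1$, and $\sE_i[t^{a+b}]=\phi_a(x_i)^\top Z_{ab}\,\phi_b(x_i)$ for all $i\in I$ and $0\le a,b\le k$.
\item[(C3)] $\sum_iw_i\,\sB_i[R(x_i,t)^2]\le\alpha\sum_iw_i\,\sE_i[R(x_i,t)^2]$ for all $R\in\cR$.
\end{itemize}
Each family of inequalities is a linear matrix inequality, of order at most $(k+1)D(kd)$. Since $k\le D(kd)$, the program has the claimed size. A feasible point specifies the polynomial
\[
\hat p(x)=Z_{01}\phi_1(x)\in\cP_d.
\]

A nonnegative univariate polynomial is a sum of squares. So (C1) implies that $\sG_i$, $\sB_i$ and $\sE_i$ preserve every valid inequality between polynomials in $t$ of degree at most $2k$. We use this repeatedly.

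\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
\emph{The intended solution.} Let $z$ concatenate the coefficient vectors of $1,p,\dots,p^k$, and set $Z=zz^\top$. For $i\notin O$, let $\sG_i$ be evaluation at $t=p(x_i)$ and let $\sB_i=0$. For $i\in O$, swap the two. Constraints (C1) and (C2) hold. Constraint (C3) is the lightness of $O$, applied to $R(x,p(x))\in\cP_{kd}$. The objective value is $v$.

\smallskip\noindent
\emph{Soundness.} Take any feasible point of value at most $v+\zeta$. Let $R(x,t)=(t-p(x))^k$, which belongs to $\cR$, and define
\[
F_i=\sE_i\big[(t-p(x_i))^{2k}\big],\qquad T=\sum_{i\in I}w_iF_i .
\]
We first show that $F_i$ is a sum of squares of polynomials in $x_i$. Write $Z=\sum_sz^s(z^s)^\top$, and let $g^s_a\in\cP_{ad}$ be the polynomial whose coefficients form block $a$ of $z^s$. By (C2),
\[
F_i=\sum_{a,b}R_a(x_i)R_b(x_i)\sum_sg_a^s(x_i)g_b^s(x_i)=\sum_sf_s(x_i)^2,
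\qquad f_s=\sum_aR_a\,g_a^s\in\cP_{kd}.
\]

Now split $T$ into three parts. First, (C3) gives
\begin{equation}\label{eq:one}
\sum_{i\in I}w_i\,\sB_i\big[(t-p(x_i))^{2k}\big]\le\alpha T .
\end{equation}
Second, the lightness of $O$, applied to each $f_s$, gives
\begin{equation}\label{eq:two}
\sum_{i\in O}w_i\,\sG_i\big[(t-p(x_i))^{2k}\big]\le\sum_{i\in O}w_iF_i\le\alpha T .
\end{equation}
Third, by convexity,
\[
(t-p(x_i))^{2k}\le2^{2k-1}\big((t-y_i)^{2k}+(y_i-p(x_i))^{2k}\big)\qquad\text{for all }t\in\R.
\]
Apply $\sG_i$, use $\sG_i[1]\le\sE_i[1]=1$, and sum over $i\notin O$. All terms of the objective are nonnegative, so
\begin{equation}\label{eq:three}
\sum_{i\notin O}w_i\,\sG_i\big[(t-p(x_i))^{2k}\big]\le2^{2k-1}\big((v+\zeta)+v\big)\le4^k(v+\zeta).
\end{equation}
The left sides of \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} add up to $T$. Hence $(1-2\alpha)T\le4^k(v+\zeta)$.

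Finally, (C2) gives $\sE_i[1]=1$ and $\sE_i[t]=\hat p(x_i)$. The convex function $(t-p(x_i))^{2k}$ lies above its tangent at $t=\hat p(x_i)$. Applying $\sE_i$ to this inequality gives $F_i\ge(\hat p(x_i)-p(x_i))^{2k}$, which completes the proof.
\end{proof}

\subsection{Reweighting the sample}

Let $k$ and $\Delta$ be as in Theorem~\ref{thm:main}, and set
\[
\alpha=\frac{1-\theta}2,\qquad \frac1\tau=\left\lceil\frac6{\theta^2}\ln\frac{2\Delta}\delta\right\rceil,\qquad
U=2^ND(d)(kd)^{nd},\qquad \xi=\frac{(2^NU)^{-2k}}\Delta .
\]
To avoid degenerate matrices, we add the $\Delta$ points of $A_{kd}$ to the data as \emph{anchors}, each with label $0$ and weight $\xi$. Let $I$ index the samples together with the anchors. Anchors are never counted as outliers. At each anchor $|p|\le U$, so their total contribution to the quantity $v$ of Theorem~\ref{thm:sdp} is at most
\begin{equation}\label{eq:anchors}
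\xi\Delta U^{2k}=2^{-2kN}\le\sigma^{2k}.
\end{equation}
For weights $w$, define
\[
\Gamma=\sum_{i\in I}w_i\,\phi_k(x_i)\phi_k(x_i)^\top,\qquad \ell_i=w_i\,\phi_k(x_i)^\top\Gamma^{-1}\phi_k(x_i).
\]
The anchors alone contribute a positive definite matrix $\Gamma_0$ to $\Gamma$. The \emph{leverage scores} $\ell_i$ sum to $\Delta$.

\begin{algorithm}[Distribution-free recovery]\label{alg:main}\leavevmode
\begin{enumerate}
\item Give every sample weight $1$, and add the anchors.
\item While some sample $i\in[M]$ has $\ell_i>\tau$, halve $w_i$ for the first such $i$.
\item Find a feasible point of the program of Section~\ref{sec:sdp} with value within $\zeta=2^{-2kN}$ of the infimum, and return its polynomial $\hat p$.
\end{enumerate}
\end{algorithm}

The first part of the next lemma adapts the reweighting theorem of \cite{CLMMPS15}.

\begin{lemma}\label{lem:weights}
Step 2 terminates, and it changes the weights of at most $2\Delta/\tau$ samples. With probability at least $1-\delta/2$, the outlier set is $\alpha$-light for degree $kd$ under the final weights.
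\end{lemma}

\begin{proof}
Since $\Gamma\succeq\Gamma_0$, the weight $w_i$ is halved only when
\begin{equation}\label{eq:floor}
w_i>\tau\big/\big(\phi_k(x_i)^\top\Gamma_0^{-1}\phi_k(x_i)\big).
\end{equation}
So the loop terminates. Every halving decreases $\Gamma$ in the semidefinite order. Hence $\ell_i>\tau/2$ just after $w_i$ is halved, and halving other weights can only increase $\ell_i$. At the end, every sample whose weight was changed has $\ell_i>\tau/2$. There are at most $2\Delta/\tau$ of these.

The final weights depend only on the points. Condition on the points, and for $i\in[M]$ let
\[
X_i=\one[i\in O]\;w_i\,\Gamma^{-1/2}\phi_k(x_i)\phi_k(x_i)^\top\Gamma^{-1/2}.
\]
These matrices are independent, $\|X_i\|\le\ell_i\le\tau$, and $\sum_i\E X_i\preceq\mu\,\mathrm{Id}$ for $\mu=1/2-\theta\in[1/4,1/2)$. Apply Lemma~\ref{lem:chernoff} with $t=\theta/(2\mu)\le1/2$, so that $(1+t)\mu=\alpha$. Except with probability $\Delta e^{-\theta^2/(6\tau)}\le\delta/2$, we get $\sum_iX_i\preceq\alpha\,\mathrm{Id}$. This is exactly lightness.
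\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability at least $1-\delta$, the events of Lemma~\ref{lem:weights} and of Lemma~\ref{lem:vc} with $b=C\sigma$ both hold. Neither event involves the labels, so what follows holds for every choice of the adversary.

All weights are at most $1$. By \eqref{eq:anchors}, $v+\zeta\le(M+2)\sigma^{2k}\le2M\sigma^{2k}$. Since $1-2\alpha=\theta$, Theorem~\ref{thm:sdp} shows that $h=\hat p-p$ satisfies
\[
\sum_{i\in I}w_i\,h(x_i)^{2k}\le\frac{2M}\theta(2\sigma)^{2k}.
\]
By the choice of $k$, the number of samples with $w_i=1$ and $|h(x_i)|>C\sigma$ is at most $(2M/\theta)(2/C)^{2k}\le\gamma M/4$. By the bound on $M$, the number of samples with $w_i\ne1$ is at most $2\Delta/\tau\le\gamma M/4$. So $|h(x_i)|>C\sigma$ for at most $\gamma M/2$ samples, and Lemma~\ref{lem:vc} gives $\chi\{|h|>C\sigma\}\le\gamma$. The run-time is bounded in Section~\ref{sec:precision}.
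\end{proof}

\section{Uniform recovery on arbitrary domains}\label{sec:uniform}

\subsection{From algorithms to norming sets}

\begin{lemma}\label{lem:necessary}
A sample of $M^*(\chi,K,d',C)$ independent points from $\chi$ is $C$-norming for degree $d'$ with probability at least $1/3$.
\end{lemma}

\begin{proof}
Let $X$ be the sample, and let $\mathcal E$ be the event that it is not $C$-norming. On $\mathcal E$, rescaling a violating polynomial gives $q_X\in\cP_{d'}$ with $\|q_X\|_X<\sigma$ and $\|q_X\|_K>C\sigma$. These conditions are open, so we may take the first such polynomial in a fixed countable dense subset of $\cP_{d'}$. Off $\mathcal E$, put $q_X=0$.

Draw the target $p$ uniformly from the ball of radius $r$ in coefficient space. The adversary draws a uniform sign $s$, and labels the points by $g=p+sq_X$. This is legal without outliers. For fixed $X$, the law of $(s,g)$ is within total variation distance $o(1)$, as $r\to\infty$, of a law under which $s$ is uniform and independent of $g$.

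The output $\hat g$ of the benchmark algorithm depends only on $X$, $g$ and its own randomness. Success means $\|\hat g-g+sq_X\|_K\le C\sigma$. On $\mathcal E$ this cannot hold for both signs. By dominated convergence, the failure probability is at least $\Pr[\mathcal E]/2-o(1)$. It is also at most $1/3$, so $\Pr[\mathcal E]\le2/3$.
\end{proof}

Raising the degree improves the norming constant. The following use of Chebyshev polynomials is standard; see, e.g., \cite{Bar14}.

\begin{lemma}\label{lem:amplify}
Let $0<\eta\le1/2$, and let $l\ge2\ln(2C)/\sqrt{2\eta}$ be an integer. A set $Y$ that is $C$-norming for degree $2dl$ is $(1+\eta)$-norming for degree $2d$.
\end{lemma}

\begin{proof}
Let $q\in\cP_{2d}$ satisfy $\|q\|_Y\le1$, and let $T_l$ be the Chebyshev polynomial of degree $l$. Then $\|T_l\circ q\|_Y\le1$, so $\|T_l\circ q\|_K\le C$. On the other hand,
\[
T_l(1+\eta)\ge\tfrac12\big(1+\sqrt{2\eta}\big)^l\ge\tfrac12e^{l\sqrt{2\eta}/2}\ge C.
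\]
Since $|T_l(u)|$ is strictly increasing in $|u|\ge1$, we get $\|q\|_K\le1+\eta$.
\end{proof}

\subsection{Soft cells}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Fix $j$, and consider the linear program in $\lambda\in\R^M$ given by
\begin{equation}\label{eq:lp}
\sum_i\lambda_iq(x_i)=q(x_j)\ \text{ for all }q\in\cP_{2d},\qquad\|\lambda\|_1\le1+\eta,\qquad\|\lambda\|_\infty\le2/L .
\end{equation}
We check feasibility by the usual duality for norming sets \cite{JSW99}. If $Y$ is one of the $L$ norming subsequences, the functional $q|_Y\mapsto q(x_j)$ is well defined and has norm at most $1+\eta$ with respect to $\|\cdot\|_Y$. By the Hahn--Banach theorem, it is represented by a vector supported on $Y$ with $\ell_1$ norm at most $1+\eta$. The average of these $L$ disjointly supported vectors satisfies \eqref{eq:lp}.

Let $\lambda=\lambda^+-\lambda^-$ be any solution, split into positive and negative parts. Taking $q=1$ gives $\sum_i\lambda_i=1$. Hence $\|\lambda^+\|_1\ge1$ and $\|\lambda^-\|_1\le\eta/2$. Put $\nu^j=\lambda^+/\|\lambda^+\|_1$, whose entries are at most $2/L$. For $h\in\cP_d$, the polynomial $q=(h-h(x_j))^2$ lies in $\cP_{2d}$ and vanishes at $x_j$. Therefore
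\[
\sum_i\nu_i^jq(x_i)\le\sum_i\lambda_i^+q(x_i)=\sum_i\lambda_i^-q(x_i)\le\frac\eta2\,(2\|h\|_X)^2.\qedhere
\]
\end{proof}

\subsection{Median-based recovery}

Set
\[
s=\frac\eps{20},\qquad\eta=\frac{s^2\theta}2,\qquad L=\left\lceil\frac1{\theta^2}\ln\frac{2M}\delta\right\rceil,\qquad B=\max_i\|\phi_1(x_i)\|_1.
\]
The loop below is the refinement step of \cite{KKP17}, with soft cells in place of intervals.

\begin{algorithm}[Uniform recovery]\label{alg:uniform}\leavevmode
\begin{enumerate}
\item For each $j\in[M]$, solve \eqref{eq:lp} and form $\nu^j$. Abort if a program is infeasible.
\item Set $\hat p=0$, and repeat the following $\lceil\log_{20}(4^{N+1}B/\eps)\rceil$ times.
\begin{enumerate}
\item For each $j$, let $m_j$ be a median of the residuals $y_i-\hat p(x_i)$ under the weights $\nu^j$.
\item Find $r\in\cP_d$ minimizing $\max_j|r(x_j)-m_j|$, and replace $\hat p$ by $\hat p+r$.
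\end{enumerate}
\item Return $\hat p$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The bound on $M$ ensures $M\ge6LM^*$, so the sample contains $6L$ disjoint batches of size $M^*$. Since $\sqrt{2\eta}=\eps\sqrt\theta/20$, Lemmas~\ref{lem:necessary} and~\ref{lem:amplify} show that each batch is $(1+\eta)$-norming for degree $2d$ with probability at least $1/3$. By the Chernoff bound, at least $L$ batches are norming, except with probability $e^{-L/4}\le\delta/2$. Condition on points $X$ for which this holds. Then Theorem~\ref{thm:cells} applies.

The vectors $\nu^j$ depend only on $X$, and $\sum_i(\nu^j_i)^2\le2/L$. As $\rho=1/2-2\theta$, Hoeffding's inequality gives
\[
\Pr\big[\nu^j(O)\ge1/2-\theta\big]\le e^{-\theta^2L}\le\delta/(2M).
\]
So, except with further probability $\delta/2$, we have $\nu^j(O)<1/2-\theta$ for all $j$.

Consider one round. Let $h=p-\hat p$ at its start, and let $H=\|h\|_X$. By Theorem~\ref{thm:cells} and Markov's inequality, the indices $i$ with $|h(x_i)-h(x_j)|>sH$ have $\nu^j$-mass at most $2\eta/s^2=\theta$. The inliers outside this set carry more than half of the mass, and their residuals are within $\sigma+sH$ of $h(x_j)$. Therefore
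\[
|m_j-h(x_j)|\le\sigma+sH\qquad\text{for all }j.
\]
Since $h$ is a candidate for $r$, we also have $|m_j-r(x_j)|\le\sigma+sH$ for all $j$. The new error thus satisfies
\[
\|h-r\|_X\le2\sigma+(\eps/10)H.
\]

Initially $H\le2^NB$, and $\eps/10\le1/20$. After the last round,
\[
\|p-\hat p\|_X\le\frac{2\sigma}{1-\eps/10}+\frac\eps4\,2^{-N}\le\Big(2+\frac\eps2\Big)\sigma .
\]
The set $X$ is itself $(1+\eta)$-norming. Hence $\|p-\hat p\|_K\le(1+\eta)(2+\eps/2)\sigma\le(2+\eps)\sigma$.
\end{proof}

\section{Run-time in finite precision}\label{sec:precision}

Here all inputs and parameters are rationals of at most $N$ bits, and $\poly$ means polynomial in the quantities named in the theorem at hand.

\paragraph{Algorithm~\ref{alg:main}.}
The matrix $\Gamma_0$ is rational and positive definite, with polynomial bit-size. By \eqref{eq:floor}, each weight is halved at most polynomially many times.

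For Step 3 we use the following guarantee of the ellipsoid method \cite{GLS88}; see \cite[Theorem~1.1]{dKV16}. Suppose we know a rational feasible point of a rational semidefinite program. Suppose also that, within the affine space cut out by the equalities, the feasible region contains the ball of radius $r_1$ about that point and lies in the ball of radius $r_2$. Then an exactly feasible point with value within $\zeta$ of the optimum can be found in time polynomial in the bit-size of the data, $\log(r_2/r_1)$ and $\log(1/\zeta)$.

To get a central point, let $q\in\cP_d$ have independent standard Gaussian coefficients, and let $z(q)$ concatenate the coefficient vectors of $1,q,\dots,q^k$. Put
\[
Z=\E\,z(q)z(q)^\top,\qquad\sE_i[u]=\E\,u(q(x_i)),\qquad\sB_i=\tfrac\alpha2\sE_i,\qquad\sG_i=\big(1-\tfrac\alpha2\big)\sE_i .
\]
The entries of $Z$ are the coefficients of the polynomials $\E[q(x)^aq(x')^b]$. Wick's formula computes these in polynomial time from the covariance $\phi_1(x)^\top\phi_1(x')$. The equalities in (C2) hold, and all the matrix inequalities are strict:
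\begin{itemize}
\item (C1) is strict because $q(x_i)$ is a nondegenerate Gaussian.
\item Suppose linear forms $\Lambda_a$ satisfy $\sum_a\Lambda_a(q^a)=0$ for all $q$. By homogeneity each $\Lambda_a(q^a)$ vanishes identically. By polarization $\Lambda_a$ vanishes on all products of $a$ elements of $\cP_d$, so $\Lambda_a=0$. Thus $Z\succ0$.
\item The slack in (C3) is $\frac\alpha2\sum_iw_i\,\E\,R(x_i,q(x_i))^2$. If it is zero, every $R_a$ vanishes on the anchors, so $R=0$.
\end{itemize}
A positive definite rational matrix of polynomial bit-size has least eigenvalue at least $2^{-\poly}$. So we can take $r_1=2^{-\poly}$. To get $r_2=2^{\poly}$, bound all variables by a number $2^{\poly}$ that is large enough to keep this ball and the intended solution feasible. The point returned then has value at most $v+\zeta$, which is all that the proof of Theorem~\ref{thm:main} uses.

\paragraph{Algorithm~\ref{alg:uniform}.}
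This algorithm solves polynomially many linear programs of polynomial size. In Step 2, the constraint matrix is the same in every round, and the right-hand sides are among the current residuals. If we take basic optimal solutions, each round adds only polynomially many bits to the coefficients of $\hat p$, written over a common denominator. The total run-time is therefore polynomial.

\section{Lower Bounds}\label{sec:lower}

\subsection{Sample complexity}

The following is the classical argument of \cite{EHKV89}.

\begin{proposition}\label{prop:samples}
Let $C\ge1$ and $\gamma\le1/16$. There is a distribution under which $(C,\gamma)$-recovery with probability $2/3$ needs more than $(D(d)-1)/(128\gamma)$ samples, even when all labels are exact.
\end{proposition}

\begin{proof}
Put mass $16\gamma/(D(d)-1)$ on each nonzero point of $A_d$, and the remaining mass on the origin. Let $p$ take independent uniform values in $\{0,3C\sigma\}$ on $A_d$. If $M\le(D(d)-1)/(128\gamma)$, each nonzero point is unseen with probability at least $7/8$. An unseen point is mispredicted with probability at least $1/2$. So the mispredicted mass among nonzero points has mean at least $7\gamma$, and it never exceeds $16\gamma$. It therefore exceeds $\gamma$ with probability at least $6/15>1/3$.
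\end{proof}

\begin{remark}\label{rem:info}
With unlimited time and known $\sigma$, $M=\widetilde O(D(d)/(\theta^2\gamma))$ samples give $(2,\gamma)$-recovery for every $n$. For $h\in\cP_d$, let $S(h)=\{i:|h(x_i)|>2\sigma\}$, and call this set large if it has more than $\gamma M/2$ elements. There are $M^{O(D(d))}$ such sets. By Hoeffding's inequality and a union bound, with high probability inliers form a strict majority of every large one. Output any $q$ such that, in every large set $S(q-q')$ with $q'\in\cP_d$, a strict majority of the labels are within $\sigma$ of $q$. The target $p$ qualifies. If $q$ qualifies and $S(q-p)$ is large, then some label in that set is within $\sigma$ of both $p$ and $q$, which is impossible. Lemma~\ref{lem:vc} finishes the argument.
\end{remark}

\subsection{Statistical query lower bound}

We prove Theorem~\ref{thm:sq}. Increasing $\gamma$ only makes the problem easier, so assume $\gamma=(\rho/80)(55C)^{-\kappa}$. Set
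\[
m=\lfloor144C^2\kappa\rfloor+1\le145C^2\kappa,\qquad\sigma=4\sqrt{m\kappa},\qquad\mu=\rho/2 .
\]
Then $m>3C\sigma$. In $\{\pm1\}^m$, call $\cB=\{z:|\sum_jz_j|\le\sigma\}$ the \emph{bulk}, and call the all-ones vector $z^*\notin\cB$ the \emph{spike}. We first build a noisy version of the function $\sum_jz_j$ in which the spike is invisible to low-degree tests.

\begin{lemma}\label{lem:match}
There is a distribution $Q$ of pairs $(z,y)\in(\cB\cup\{z^*\})\times\{0,m\}$ with the following properties.
\begin{enumerate}
\item $Q(z=z^*)=4\gamma$, and $y=m$ whenever $z=z^*$.
\item $Q(y=m\mid z)\le\rho$ for every $z\in\cB$.
\item $Q(y=m)=\mu$. Given either value of $y$, every polynomial in $z$ of degree at most $\kappa$ has the same mean as under the uniform distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
Expectations and norms in this proof are under the uniform distribution. Let $f$ have degree at most $\kappa$. By Hoeffding's inequality, $\Pr[z\notin\cB]\le2e^{-8\kappa}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:hyper} give
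\[
\E\big[|f|\one_{\cB^c}\big]\le\sqrt2\,e^{-3\kappa}\|f\|_1\le\tfrac1{10}\|f\|_1 .
\]
Since $f$ has at most $(em/\kappa)^\kappa$ Fourier coefficients, they also give
\[
|f(z^*)|\le(em/\kappa)^{\kappa/2}\|f\|_2\le(55C)^\kappa\|f\|_1=\frac{\mu}{40\gamma}\|f\|_1 .
\]
Consider the linear functionals
\[
\Lambda_0(f)=\E[f\one_{\cB^c}],\qquad\Lambda_1(f)=\Lambda_0(f)-\frac{4\gamma}\mu f(z^*).
\]
Both are bounded in absolute value by $\frac15\|f\|_1\le\frac29\E[|f|\one_\cB]$. By the Hahn--Banach theorem, there are functions $u_0,u_1:\cB\to[-\frac14,\frac14]$ with $\Lambda_b(f)=\E[fu_b\one_\cB]$ for $b=0,1$ and all such $f$. Define
\begin{align*}
Q(z,0)&=(1-\mu)\,2^{-m}(1+u_0(z))\,\one_\cB(z),\\
Q(z,m)&=\mu\,2^{-m}(1+u_1(z))\,\one_\cB(z)+4\gamma\,\one[z=z^*].
\end{align*}
These numbers are nonnegative, and by construction
\[
\sum_zQ(z,0)f(z)=(1-\mu)\,\E f,\qquad\sum_zQ(z,m)f(z)=\mu\,\E f.
\]
So $Q$ is a probability distribution with properties 1 and 3. On the bulk, $Q(y=m\mid z)\le\mu\cdot\frac{5/4}{3/4}\le\rho$.
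\end{proof}

We now hide $z$ inside $x\in\{\pm1\}^n$. Let $S=(S_1,\dots,S_m)$ be a uniformly random tuple of disjoint $d$-element subsets of $[n]$, and put
\[
z_j(x)=\prod_{i\in S_j}x_i,\qquad p_S(x)=\sum_{j=1}^mz_j(x)\in\cP_d .
\]
To sample from $P_S$, draw $(z,y)\sim Q$, draw $x$ uniformly subject to $z(x)=z$, and output $(x,y)$. This is a legal instance with target $p_S$. The label $0$ is within $\sigma$ of $p_S$ on the bulk, the label $m$ is exact on the spike, and by property 2 an outlier has probability at most $\rho$ at every $x$.

Under the reference distribution $P_0$, the point $x$ is uniform. Independently, $y=m$ with probability $\mu$, and $y=0$ otherwise.

\begin{lemma}\label{lem:query}
For every fixed $\psi(x,y)$ with values in $[-1,1]$,
\[
\E_S\big|\E_{P_S}\psi-\E_{P_0}\psi\big|\le2n^{-d(\kappa+1)/4}.
\]
\end{lemma}

\begin{proof}
For $b\in\{0,m\}$, put $g_b(z)=2^mQ(z,b)$ and $\psi_b=\psi(\cdot,b)$. The measure $P_S(\cdot,b)$ has density $g_b(z(x))$ with respect to the uniform distribution. The Fourier coefficients of $g_b$ satisfy $|\widehat g_b(T)|\le Q(y=b)$. By property 3, $\widehat g_b(\emptyset)=P_0(y=b)$, and $\widehat g_b(T)=0$ for $1\le|T|\le\kappa$. Writing $S_T=\bigcup_{j\in T}S_j$, we get
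\[
\E_{P_S}\psi-\E_{P_0}\psi=\sum_b\ \sum_{T\subseteq[m],\,|T|>\kappa}\widehat g_b(T)\,\widehat\psi_b(S_T).
\]
If $|T|=j$, then $S_T$ is a uniformly random subset of $[n]$ of size $dj$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\E_S\big|\widehat\psi_b(S_T)\big|\le\binom n{dj}^{-1/2}\le(dm/n)^{dj/2}.
\]
There are at most $m^j$ sets $T$ of size $j$. Since $n\ge(dm)^6$, we have $m(dm/n)^{d/2}\le n^{-d/4}\le1/2$. Summing the geometric series over $j>\kappa$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Suppose an algorithm makes at most $n^{d\kappa/8}$ queries, each with tolerance at least $n^{-d\kappa/8}$. Let the oracle for $P_S$ answer $\E_{P_0}\psi$ whenever that answer is legal. Fix the algorithm's random bits, and consider the run in which every answer is $\E_{P_0}\psi$. The queries and the output $\hat g$ of this run do not depend on $S$. By Lemma~\ref{lem:query}, Markov's inequality and a union bound, the real run differs from it with probability at most $2n^{-d/4}\le1/10$ over $S$.

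It remains to show that $\hat g$ is rarely a solution. Consider the test
\[
\psi(x,y)=\one[\hat g(x)>(C+1)\sigma]\cdot\big(\one[y=m]-\mu\big),
\]
which has mean zero under $P_0$. Suppose $\hat g$ achieves $(C,\gamma)$-recovery for $P_S$. On the bulk $|p_S|\le\sigma$, so the first factor equals $1$ on bulk mass at most $\gamma$. On the spike $p_S=m>(2C+1)\sigma$, so the first factor equals $0$ on spike mass at most $\gamma$. By property 1 and $\mu\le1/4$,
\[
\E_{P_S}\psi\ge(1-\mu)\cdot3\gamma-\mu\gamma\ge2\gamma .
\]
By Lemma~\ref{lem:query} and Markov's inequality, this happens with probability at most
\[
\frac{n^{-d(\kappa+1)/4}}\gamma\le\frac{80}{\rho\,n^{1/4}}\left(\frac{55C}{n^{1/4}}\right)^{\kappa}\le\frac1{10},
\]
because $n^{1/4}\ge\max\{55C,800/\rho\}$. So the algorithm succeeds with probability at most $1/5$ over $S$ and its random bits. For some $S$, its success probability is therefore below $2/3$.
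\end{proof}

\end{document}
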